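\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\trunc}[2]{\|#2\|_{#1}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\defeq}{:\equiv}
\newcommand{\pin}{\pi^{(n)}}
\newcommand{\prd}[1]{\prod\nolimits_{(#1)}}
\newcommand{\pprd}[1]{\prod\nolimits^{\ast}_{(#1)}}
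\newcommand{\sm}[1]{\sum\nolimits_{(#1)}}
\newcommand{\defemph}[1]{\textbf{#1}}

\title[Transgressive exactness]{Transgressive exactness and the homotopy $n$-groups of a fiber sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchholtz and Rijke proved in homotopy type theory that the $(n-1)$-truncation of a fiber sequence is $n$-exact. For $n\ge2$ we strengthen this to a necessary and sufficient condition. A short sequence $F\to E\to B$ of $(n-1)$-types is a truncated fiber sequence if and only if $F$ is a torsor over the fiber of $E\to B$, classified by a transgressive class of degree $n$ with fiberwise generated coefficients. We prove this for the separated modality of any modality for which sets are modal, with central types in place of Eilenberg--Mac Lane spaces. As an application, $n$-exactness alone characterizes the truncated fiber sequences of $c$-connected types precisely when $n\le 2c+1$.
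\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In homotopy type theory \citep{hottbook}, a higher group is handled through its classifying type \citep{BDR}, so that questions about exact sequences of higher groups become questions about fibers and truncations. The two operations do not commute. If $F\to E\to B$ is a fiber sequence, then the gap map
\[
  \trunc{n-1}{F}\longrightarrow\fib\big(\trunc{n-1}{E}\to\trunc{n-1}{B}\big)
\]
need not be an equivalence. \citet[Thm.~5.5]{BR} showed that it is $(n-2)$-connected. They called this property \emph{$n$-exactness}, and deduced the long $n$-exact sequence of homotopy $n$-groups. \citet[Thm.~3.1]{CR} have the corresponding statement for a reflective subuniverse $L$ whose separated types form a modality $L'$: after applying $L'$, the gap map is $L$-connected.

These connectivity bounds are sharp, but they leave out part of what a truncation remembers. For instance, $BS_3\to\unit\to\unit$ is $2$-exact. It is not the $1$-truncation of a fiber sequence, because the kernel of $\pi_1(F)\to\pi_1(E)$ is always central.

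Our main result, Theorem~\ref{maintheorem}, determines exactly which short sequences do arise. For truncations it reads as follows. Let $n\ge2$, let $F\to E\xrightarrow{p}B$ be a short sequence of $(n-1)$-types, and let $P$ be the fiber of $p$. \emph{The sequence is the $(n-1)$-truncation of a fiber sequence if and only if there are}
\begin{enumerate}[label=(\roman*)]
\item \emph{a family $A$ of abelian groups over $E$, whose restriction to each fiber of $p$ is generated by its sections, and}
\item \emph{a transgressive class in $H^n(P;A)$ that classifies $F\to P$.}
\end{enumerate}
The fibers of $F\to P$ are then $(n-2)$-connected, which is the theorem of Buchholtz and Rijke. Since the condition is also sufficient, it implies every other property common to all truncated fiber sequences. No connectivity is assumed of $F$, $E$ or $B$. The theorem holds in the setting of Christensen and Rijke, provided that sets are $L$-local. In Theorem~\ref{range} we find the exact range in which $n$-exactness was already the full story.

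The proof rests on Proposition~\ref{mainproposition}: a map between $L'$-connected types has a canonical cokernel, which is an infinite loop space. This also gives a type-theoretic version of the theorem of \citet{Bousfield} and \citet{DS} on the failure of nullification to preserve fibrations (Corollary~\ref{pullbacks}).

We assume univalent universes closed under pushouts, and hence under truncations. The arguments use neither choice nor Whitehead's principle, and excluded middle appears only in a closing remark. They can therefore be interpreted in any $(\infty,1)$-topos \citep{Shulman}.

\subsection{Outline}
Section~\ref{sec:notation} fixes notation and the facts we need about modalities. Section~\ref{sec:layers} introduces layers, which replace Eilenberg--Mac Lane spaces, and constructs cokernels. Transgressive exactness is defined in Section~\ref{sec:exact}, and the main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:range} compares transgressive exactness with $n$-exactness, for types and for $k$-symmetric $n$-groups. Section~\ref{sec:related} discusses earlier work.

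\section{Basic definitions and notation}\label{sec:notation}

Types lie in a fixed universe $\UU$ unless we say otherwise. A map is called connected or local, in any sense, when its fibers are. Transport along $\ell$ is written $\ell_*$. For a pointed type $(Z,z_0)$ and a family $Y$ with a point $y_0:Y(z_0)$, the type of \defemph{pointed sections} is
\[
  \pprd{z:Z}Y(z)\defeq\sm{f:\prod_{z}Y(z)}f(z_0)=y_0.
\]
Its identity types are the types of pointed homotopies, that is, of pointed sections of $z\mapsto(f(z)=g(z))$.

\begin{definition}
A \defemph{short sequence} $F\to E\to B$ consists of a pointed map $p:E\to B$ and a pointed map $\gamma:F\to P$, the \defemph{gap map}. Here $P_b\defeq\fib_p(b)$ and $P\defeq P_{b_0}$, where $b_0$ is the base point of $B$. It is a \defemph{fiber sequence} if $\gamma$ is an equivalence, and \defemph{$n$-exact} if $\gamma$ is $(n-2)$-connected. A \defemph{morphism} of short sequences consists of three pointed maps and pointed homotopies making them commute with $p$ and $\gamma$.
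\end{definition}

This agrees with the terminology of \citet[Lem.~5.3]{BR}. We identify $E$ with $\sm{b:B}P_b$, and take the base point $z_0$ of $P$ to be the image of that of $F$.

For a reflective subuniverse $L$, a type $X$ is \defemph{$L$-connected} if $LX$ is contractible, and \defemph{$L$-separated} if its identity types are $L$-local. The separated types form a reflective subuniverse $L'$ containing $L$, which is a modality whenever $L$ is \citep[Sec.~2]{CORS}. We call a map a \defemph{unit} if it has the universal property of the reflection $\eta$.

\begin{convention}\label{conv}
We fix a reflective subuniverse $L$ such that
\begin{enumerate}[label=(\alph*)]
\item $M\defeq L'$ is a modality, and
\item every set is $L$-local.
\end{enumerate}
\end{convention}

The leading example is $L=\trunc{n-2}{-}$ and $M=\trunc{n-1}{-}$ for $n\ge2$. More generally, $L$ can be nullification at any family of connected types, and then $M$ is nullification at their suspensions. We use the following facts.

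\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The unit $\eta:X\to MX$ is surjective, and $\ap_\eta:(x=y)\to(\eta x=\eta y)$ is an $L$-unit \citep[Lem.~2.17, Prop.~2.26]{CORS}. Hence $X$ is $M$-connected if and only if it is merely inhabited and has $L$-connected identity types.
\item\label{F2} Restriction along an $L$-connected map is an equivalence on sections of any family of $L$-local types \citep[Lem.~1.36]{RSS}.
\item\label{F3} A map inverted by $M$ is $L$-connected \citep[Prop.~2.30]{CORS}. This applies to every map between $M$-connected types.
\item\label{F4} A map into an $M$-modal type is a unit if and only if it is $M$-connected. The $M$-connected maps are inverted by $M$. The $M$-modal maps compose, and a map that is both $M$-modal and $M$-connected is an equivalence \citep[Sec.~1]{RSS}.
\end{enumerate}

By (b), the map $X\to\trunc0X$ factors through $LX$. So \emph{every $L$-connected type is connected}, and by \ref{F1} every $M$-connected type is simply connected.

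\begin{lemma}\label{cancel}
If $f:X\to Y$ is $L$-connected and $g\circ f:X\to Z$ is $M$-connected, then $g$ is $M$-connected.
\end{lemma}

\begin{proof}
Passing to fibers over a point of $Z$, we may assume that $Z$ is contractible, so that $X$ is $M$-connected. Then $\eta\circ f:X\to MY$ is constant at some $t$. The family $y\mapsto(\eta y=t)$ is $L$-local, so it has a section by \ref{F2}. By the universal property of $\eta$, the identity of $MY$ is constant.
\end{proof}

\begin{lemma}\label{sections}
Let $Y$ be a pointed family over a pointed type $Z$, and let $S\defeq\pprd{z:Z}Y(z)$.
\begin{enumerate}
\item Let $Z$ be $M$-connected. Then $S$ is contractible if $Y$ is a family of $L$-local types, a proposition if $Y$ is a family of $M$-modal types, and a set if $Y$ is a family of $M'$-modal types.
\item Let $Z$ be connected. Then $S$ is $L$-local if $Y$ is a family of $M$-modal types, and $M$-modal if $Y$ is a family of $M'$-modal types.
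\end{enumerate}
\end{lemma}

\begin{proof}
In both parts the later claims follow from the first, by the description of the identity types of $S$. For (1), the base point $\unit\to Z$ is $L$-connected by \ref{F1}, so \ref{F2} applies.

For (2), put $C(z)\defeq\sm{y:Y(z)}\prd{\ell:z_0=z}(y=\ell_*y_0)$. Path induction gives $\prd{z:Z}C(z)\simeq S$, so it suffices that each $C(z)$ is $L$-local. This is a proposition and $Z$ is connected, so we may take $z\equiv z_0$. Evaluation at $\refl$ maps $C(z_0)$ to the contractible type $\sm{y:Y(z_0)}(y=y_0)$. Hence $C(z_0)$ is equivalent to the fiber at $\refl$ of
\[
  \ev_{\refl}:\Big(\prd{\ell:z_0=z_0}(y_0=\ell_*y_0)\Big)\to(y_0=y_0),
\]
which is a map between $L$-local types.
\end{proof}

\section{Layers and cokernels}\label{sec:layers}

\begin{definition}
A \defemph{layer} is a type that is $M$-connected and $M'$-modal. The base point of a pointed layer is written $*$.
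\end{definition}

By \ref{F1}, a connected type is a layer if and only if its identity types are $L$-connected and $M$-modal. For $M=\trunc{n-1}{-}$, the assignment $A\mapsto K(A,n)$ identifies abelian groups with pointed layers \citep{BDR}.

Following \citet{BCFR}, a pointed type $X$ is \defemph{central} if evaluation at the base point is an equivalence from the identity component of $X\to X$ to $X$. They prove that a connected H-space $X$ is central if $X\to_*X$ is a set (Sec.~3), and that a central type is an infinite loop space in a unique way (Cor.~4.20).

\begin{proposition}\label{central}
Let $K$ be a pointed layer. There are pointed equivalences $\mu_k:K\simeq_*(K,k)$ for $k:K$, with $\mu_*=\id$. Both $K$ and $\Omega K$ are central.
\end{proposition}

\begin{proof}
By Lemma~\ref{sections}(1), $k\mapsto(K\to_*(K,k))$ is a family of sets. Sets are $L$-local, so the same lemma gives a section $\mu$ with $\mu_*=\id$. Each $\mu_k$ is an equivalence because $K$ is connected. Thus $K$ is a connected H-space and $K\to_*K$ is a set.

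The H-space $\Omega K$ is $L$-connected, hence connected. For $M$-modal $Z$ we have
\[
  (\Sigma\Omega K\to Z)\simeq\sm{u,v:Z}(\Omega K\to(u=v))\simeq\sm{u,v:Z}(u=v)\simeq Z,
\]
so $\Sigma\Omega K$ is $M$-connected. Therefore $(\Omega K\to_*\Omega K)\simeq(\Sigma\Omega K\to_*K)$ is a set, by Lemma~\ref{sections}(1).
\end{proof}

The next result is the main tool. We will apply it in families, so it matters that the construction involves no choice of base points.

\begin{proposition}\label{mainproposition}
From a map $f:T\to X$ between $M$-connected types we can construct a pointed layer $\coker(f)$, an $M$-connected map $q:X\to\coker(f)$, and equivalences
\[
  M(\fib_f(x))\simeq(q(x)=*)\qquad(x:X).
\]
\end{proposition}

\begin{proof}
Put $D(x)\defeq M(\fib_f(x))$ and $S\defeq\sm{x:X}D(x)$. The map $T\to S$ is $M$-connected, so $S$ is $M$-connected. Since $L$ is contained in $M$, we have $LD(x)\simeq L(\fib_f(x))$, which is contractible by \ref{F3}. So each $D(x)$ is $L$-connected, and in particular connected.

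Let $\End(D)\defeq\prd{x':X}(D(x')\to D(x'))$. We claim that for $x:X$ and $d:D(x)$, the evaluation map
\[
  \End(D)\to D(x),\qquad e\mapsto e_x(d),
\]
is an equivalence. Point $S$ at $(x,d)$. The fiber of the evaluation map at $d'$ is the type of pointed sections of the family $(x',d'')\mapsto D(x')$ over $S$, pointed at $d'$. By Lemma~\ref{sections}(1) this is a proposition. It is inhabited for $d'\equiv d$, and therefore for every $d'$, because $D(x)$ is connected. This proves the claim.

Since $S$ is merely inhabited, it follows that $\End(D)$ is connected. So all its elements are fiberwise equivalences, and $\End(D)\simeq(D=D)$ by univalence. Now define
\[
  Q\defeq\sm{D':X\to\UU}\trunc{-1}{D=D'},
\]
pointed at $D$. It is connected, and its identity types are merely equivalent to some $D(x)$. They are thus small, $L$-connected and $M$-modal. A pointed connected type with small identity types is equivalent to a type in $\UU$ \citep{join}. So $Q$ is a pointed layer, and we call it $\coker(f)$.

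Next we show that $\sm{D':Q}D'(x)$ is contractible for each $x:X$. This is a proposition, so we may choose $d:D(x)$. It suffices to show that $(D,d)=(D',d')$ is contractible for all $(D',d')$. This is again a proposition, so we may assume $D'\equiv D$. The identity type is then the fiber at $d'$ of the evaluation map above, which is contractible.

Let $q(x):Q$ be the first component of the center of contraction. The fundamental theorem of identity types gives $(q(x)=D')\simeq D'(x)$ for all $D':Q$. Taking $D'\equiv D$ yields the required equivalences. Finally, the fiber of $q$ at the base point is $S$, and $Q$ is connected, so $q$ is $M$-connected.
\end{proof}

Two applications of the proposition describe what $M$ does to an arbitrary pullback.

\begin{corollary}\label{pullbacks}
Let $C\defeq A\times_XB$ and $W\defeq MA\times_{MX}MB$. There are a family $K$ of pointed layers over $W$ and a section $\kappa$ of $K$ such that
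\[
  MC\simeq\sm{w:W}(\kappa(w)=*)
\]
over $W$. In particular, every pointed fiber of $MC\to W$ is central, and hence an infinite loop space.
\end{corollary}

\begin{proof}
Fix $w:W$. The fiber of $C\to W$ at $w$ is the pullback of maps $f:A_w\to X_w$ and $g:B_w\to X_w$ between fibers of the three units, all of which are $M$-connected. It maps to the $M$-modal fiber of $MC\to W$ by a base change of $\eta$. So the latter fiber is $M(A_w\times_{X_w}B_w)$, by \ref{F4}.

Let $q_1:X_w\to\coker(f)$ be as in Proposition~\ref{mainproposition}. The map
\[
  A_w\times_{X_w}B_w\simeq\sm{y:B_w}\fib_f(gy)\longrightarrow\sm{y:B_w}(q_1(gy)=*)
\]
is $M$-connected, and its codomain is $\fib_{q_1g}(*)$. Apply the proposition again to get $q_2:\coker(f)\to\coker(q_1g)$. Then $M(A_w\times_{X_w}B_w)\simeq(q_2(*)=*)$, and we take $K(w)\defeq\coker(q_1g)$ and $\kappa(w)\defeq q_2(*)$. A point of this fiber identifies it with $\Omega K(w)$, which is central by Proposition~\ref{central}.
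\end{proof}

\section{Transgressive exactness of short sequences}\label{sec:exact}

Throughout this section, $F\to E\xrightarrow{p}B$ is a short sequence of $M$-modal types.

\begin{definition}
A \defemph{coefficient system} is a family $K$ of pointed layers over $E$. For $b:B$ and $t:M\Gamma_b$ we write
\[
  \Gamma_b\defeq\prd{z:P_b}K(z),\qquad \Gamma_b^t\defeq\sm{g:\Gamma_b}(\eta(g)=t).
\]
Let $0:\Gamma_b$ be the section of base points. We say that $K$ is \defemph{fiberwise generated} if $\ev_z:\Gamma_b^{\eta(0)}\to K(z)$ is $M$-connected for all $b:B$ and $z:P_b$.
\end{definition}

Each $\Gamma_b^t$ is $M$-connected, being a fiber of a unit. The choice of $\eta(0)$ in the definition is immaterial:

\begin{lemma}\label{translate}
For any $t:M\Gamma_b$ and $z:P_b$, the map $\ev_z:\Gamma_b^t\to K(z)$ is $M$-connected if and only if $\ev_z:\Gamma_b^{\eta(0)}\to K(z)$ is.
\end{lemma}

\begin{proof}
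The claim is a proposition and $\eta$ is surjective, so let $t\equiv\eta(g)$. With $\mu$ as in Proposition~\ref{central}, the formula $\tau(h)(z')\defeq\mu_{g(z')}(h(z'))$ defines a self-equivalence of $\Gamma_b$ taking $0$ to $g$. It induces an equivalence $\Gamma_b^{\eta(0)}\simeq\Gamma_b^t$, and $\ev_z\circ\tau=\mu_{g(z)}\circ\ev_z$.
\end{proof}

\begin{definition}\label{def:exact}
A section $\kappa:\Gamma_{b_0}$ is \defemph{transgressive} if it is equipped with
\[
  s:\prd{b:B}M\Gamma_b\qquad\text{and}\qquad\eta(\kappa)=s(b_0).
\]
The short sequence is \defemph{transgressively exact} if it is equipped with a fiberwise generated coefficient system $K$, a transgressive $\kappa:\Gamma_{b_0}$, and equivalences
\[
  \fib_\gamma(z)\simeq(\kappa(z)=*)\qquad(z:P).
\]
In this situation we say that $\kappa$ \defemph{classifies} $\gamma$. When $M=\trunc{n-1}{-}$ we call the sequence \defemph{transgressively $n$-exact}.
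\end{definition}

Identity types of layers are $L$-connected. So a transgressively exact sequence has an $L$-connected gap map, and a transgressively $n$-exact sequence is $n$-exact.

For truncations the definition takes a familiar form. A coefficient system is $z\mapsto K(A_z,n)$ for a family $A$ of abelian groups over $E$, and $\trunc0{\Gamma_{b_0}}$ is the twisted cohomology group $H^n(P;A)$. Whether $\kappa$ is merely transgressive depends only on its class in this group.

\begin{proposition}\label{truncated}
Let $M=\trunc{n-1}{-}$ with $n\ge2$.
\begin{enumerate}
\item The system $A$ is fiberwise generated if and only if the evaluation map $H^0(P_b;A)\equiv\prd{z':P_b}A_{z'}\to A_z$ is surjective for all $b:B$ and $z:P_b$.
\item If $p$ has connected fibers, this happens if and only if $A$ is pulled back from $B$. If moreover $B$ is simply connected, it happens if and only if $A$ is constant.
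\item If $\kappa$ classifies $\gamma$, then $A_{z_0}\cong\ker(\pi_{n-1}F\to\pi_{n-1}E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The type $\Gamma_b^{\eta(0)}$ is the $(n-1)$-connected cover of the $n$-type $\Gamma_b$, so it is $K(H^0(P_b;A),n)$. A pointed map between such types is $(n-1)$-connected if and only if it is surjective on $\pi_n$.

(2) For connected $P_b$ the evaluation map is injective. If it is also surjective, then $A_z\cong H^0(P_b;A)$ depends only on $b$. Conversely, a system pulled back from $B$ is constant on each $P_b$, so evaluation is surjective. A family of groups over a pointed simply connected type is constant.

(3) The fiber of $\gamma$ at $z_0$ is pointed, so it is $K(A_{z_0},n-1)$. Since $\pi_nP=0$, the group $A_{z_0}$ is the kernel of $\pi_{n-1}F\to\pi_{n-1}P$. Since $\pi_nB=0$, the map $\pi_{n-1}P\to\pi_{n-1}E$ is injective.
\end{proof}

The name comes from the Serre spectral sequence, which arises from the Postnikov tower of the family $\Gamma_b$ \citep{vanDoorn}. For connected $B$, a section $s$ exists when the class of $\kappa$ is invariant under $\pi_1B$ and survives the differentials $d_2,\dots,d_n$. Only the transgression $d_{n+1}$ may be nonzero on it. We will not use this description.

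\section{The transgressively exact sequence of a fiber sequence}\label{sec:main}

\begin{definition}
A \defemph{realization} of a short sequence $F\to E\to B$ of $M$-modal types is a fiber sequence $\tilde F\to\tilde E\to\tilde B$ together with a morphism to $F\to E\to B$ whose three components are units.
\end{definition}

In other words, a realization exhibits the given sequence as $M\tilde F\to M\tilde E\to M\tilde B$. It is convenient to restate this in terms of families.

\begin{lemma}\label{normalform}
To give a realization is to give
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $M$-connected types $X_b$ for $b:B$, and a point $x_0:X_{b_0}$;
\item\label{R2} types $Y(b,x,z)$ for $x:X_b$ and $z:P_b$, such that $\sm{x:X_b}Y(b,x,z)$ is $M$-connected for all $b$ and $z$;
\item\label{R3} units $Y(b_0,x_0,z)\to\fib_\gamma(z)$ for $z:P$, and a point of $Y(b_0,x_0,z_0)$ over the base point of $\fib_\gamma(z_0)$.
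\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the family of fibers of $\tilde B\to B$, and $Y$ the family of fibers of $\tilde E\to\tilde B\times_BE$. Then
\[
  \tilde B\simeq\sm{b:B}X_b,\qquad
  \tilde E\simeq\sm{b:B}\sm{x:X_b}\sm{z:P_b}Y(b,x,z),
\]
and $\tilde F\simeq\sm{z:P}Y(b_0,x_0,z)$. The fiber of $\tilde E\to E$ at $(b,z)$ is $\sm{x:X_b}Y(b,x,z)$. A map $\tilde F\to F$ over $P$ is a family of maps $Y(b_0,x_0,z)\to\fib_\gamma(z)$, and it is $M$-connected if and only if each of them is. By \ref{F4}, the three conditions say that the three components are units. The base point of $\tilde F$ determines that of $\tilde E$.
\end{proof}

\begin{theorem}\label{maintheorem}
A short sequence of $M$-modal types has a realization if and only if it is transgressively exact. In particular, for $n\ge2$, the $(n-1)$-truncations of fiber sequences are exactly the transgressively $n$-exact sequences.
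\end{theorem}

\begin{proof}
Suppose we have a realization, in the form $(X,Y)$ of Lemma~\ref{normalform}. For $b:B$ and $z:P_b$, the projection $\sm{x:X_b}Y(b,x,z)\to X_b$ is a map between $M$-connected types. Let $K(z)$ be its cokernel. Proposition~\ref{mainproposition} provides $M$-connected maps and equivalences
\[
  q_{b,z}:X_b\to K(z),\qquad MY(b,x,z)\simeq(q_{b,z}(x)=*).
\]
Define $q_b:X_b\to\Gamma_b$ by $q_b(x)(z)\defeq q_{b,z}(x)$, and put $\kappa\defeq q_{b_0}(x_0)$. By \ref{R3}, $\kappa$ classifies $\gamma$.

Since $MX_b$ is contractible, the map $Mq_b$ picks out a point $s(b):M\Gamma_b$, with $\eta(q_b(x))=s(b)$ for all $x:X_b$. The case $x\equiv x_0$ shows that $\kappa$ is transgressive. These identifications also factor $q_{b,z}$ as
\[
  X_b\longrightarrow\Gamma_b^{s(b)}\xrightarrow{\ \ev_z\ }K(z).
\]
The first map is $L$-connected by \ref{F3}, and the composite is $M$-connected. So $\ev_z$ is $M$-connected by Lemma~\ref{cancel}. By Lemma~\ref{translate}, $K$ is fiberwise generated.

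Conversely, suppose we are given $K$, $\kappa$ and $s$. Define
\[
  X_b\defeq\Gamma_b^{s(b)},\qquad Y(b,x,z)\defeq(\ev_z(x)=*),
\]
and let $x_0$ be $\kappa$ with its identification $\eta(\kappa)=s(b_0)$. Then \ref{R1} holds. The type $\sm{x:X_b}Y(b,x,z)$ is a fiber of $\ev_z:\Gamma_b^{s(b)}\to K(z)$, which is $M$-connected by Lemma~\ref{translate}. This is \ref{R2}. Finally, $Y(b_0,x_0,z)\equiv(\kappa(z)=*)$ is equivalent to the $M$-modal type $\fib_\gamma(z)$, which gives \ref{R3}.
\end{proof}

Applying the theorem along the long fiber sequence strengthens the long $n$-exact sequence. Recall that the homotopy $n$-group $\pin_k(X)$ has underlying type $\trunc{n-1}{\Omega^kX}$.

\begin{corollary}\label{long}
For any fiber sequence $F\to E\to B$, the long sequence
\[
  \cdots\to M\Omega F\to M\Omega E\to M\Omega B\to MF\to ME\to MB
\]
is transgressively exact at each term other than the last. For $n\ge2$, the long sequence of homotopy $n$-groups is thus transgressively $n$-exact on underlying types. At $\pin_k(E)$, the coefficient group over the base point is $\coker(\pi_{n+k}E\to\pi_{n+k}B)$.
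\end{corollary}

\begin{proof}
Any three consecutive terms of $\cdots\to\Omega B\to F\to E\to B$ form a fiber sequence. By Proposition~\ref{truncated}(3), the coefficient group is the kernel of $\pi_{n+k-1}F\to\pi_{n+k-1}E$, which is the stated cokernel.
\end{proof}

The realization built in the proof of Theorem~\ref{maintheorem} has $\tilde F\simeq F$. When the fibers of $p$ are connected, it leaves $E$ unchanged as well.

\begin{corollary}\label{rectify}
Let $F\to E\to B$ be transgressively exact, and let $p$ have connected fibers. Then it has a realization $F\to E\to\tilde B$ in which the first two components are identities and the fibers of $\tilde B\to B$ are layers.
\end{corollary}

\begin{proof}
The fibers of $\ev_z:\Gamma_b\to K(z)$ are types of pointed sections of an $M'$-modal family over the connected type $P_b$. They are $M$-modal by Lemma~\ref{sections}(2). The projection $\Gamma_b^{s(b)}\to\Gamma_b$ is $M$-modal too. So the $M$-connected map $\ev_z:\Gamma_b^{s(b)}\to K(z)$ is $M$-modal, and hence an equivalence. Its fibers at the base points are the fibers of $\tilde E\to E$, which is therefore an equivalence. Since $P_b$ is merely inhabited, $X_b$ is merely equivalent to some $K(z)$, so it is a layer.
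\end{proof}

\section{Realizing complexes of $k$-symmetric $n$-groups}\label{sec:range}

We now take $M=\trunc{n-1}{-}$ and ask when the additional structure of Definition~\ref{def:exact} exists automatically. We need the stabilization theorem of \citet{BDR} in the following form \citep[Secs.~2--3]{Warn}. Let $c\ge0$. A pointed $c$-connected $2c$-type has a connected delooping. If $X$ is $c$-connected and $Y$ is a $2c$-type, both pointed, then $\Omega:(X\to_*Y)\to(\Omega X\to_*\Omega Y)$ is an equivalence.

\begin{theorem}\label{range}
Let $n\ge2$ and $c\ge0$. If $n\le2c+1$, every $n$-exact short sequence of $c$-connected $(n-1)$-types has a realization. If $n\ge2c+2$, there is such a sequence with no realization.
\end{theorem}

\begin{proof}
Let $n\le2c+1$, so that $c\ge1$. The types $F$, $E$ and $B$ have deloopings $F_1$, $E_1$ and $B_1$, which are $(c+1)$-connected $n$-types, and $p=\Omega p_1$ for a pointed map $p_1$. The fiber $P_1$ of $p_1$ is a $c$-connected $n$-type with $\Omega P_1\simeq P$. So $\gamma=\Omega\gamma_1$ for some $\gamma_1:F_1\to_*P_1$. The fiber of $\gamma_1$ at the base point is connected, because $F_1$ and $P_1$ are simply connected. Its loop space is a fiber of $\gamma$, hence $(n-2)$-connected. Therefore $\gamma_1$ is $(n-1)$-connected.

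Let $u_0$ be the base point of $F_1$. We may take $v_0\defeq\gamma_1(u_0)$ as that of $P_1$. For $\ell:B\simeq\Omega B_1$ we have $P_\ell\simeq(\ell_*v_0=v_0)$, where transport is in the family of fibers of $p_1$. Define
\[
  X_\ell\defeq\sm{u:F_1}(\ell_*v_0=\gamma_1(u)),\qquad
  Y(\ell,x,z)\defeq\big(x=(u_0,z)\big),
\]
and $x_0\defeq(u_0,\refl)$. Each $X_\ell$ is equivalent to a fiber of $\gamma_1$, which gives \ref{R1}. The total types in \ref{R2} are contractible. For \ref{R3} we compute
\[
  Y(\refl,x_0,z)\simeq\sm{\omega:u_0=u_0}(\ap_{\gamma_1}(\omega)=z)\simeq\fib_\gamma(z).
\]

Now let $n\ge2c+2$. Put $j\defeq c+1$ and $m\defeq n-j$, so that $1\le j\le m\le n-1$. Let $F$ be the fiber of the cup product
\[
  R\defeq K(\ZZ,j)\times K(\ZZ,m)\longrightarrow K(\ZZ,n).
\]
It is a $c$-connected $(n-1)$-type, and $F\to R$ is $(n-2)$-connected. Let $E\defeq K(\ZZ,m)$, and let $F\to E$ be the second projection.
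\begin{itemize}
\item If $n\ge3$, then $m\ge2$, so $B\defeq K(\ZZ,j+1)$ is an $(n-1)$-type. Let $p$ be constant. Then $P\simeq R$, and we take $F\to R$ as the gap map.
\item If $n=2$, let $B\defeq\unit$. The gap map is $F\to E$, which is connected.
\end{itemize}
In both cases we have an $n$-exact sequence of $c$-connected $(n-1)$-types.

Suppose that it has a realization $\tilde F\to\tilde E\to\tilde B$. We are proving a negation, so we may choose representatives freely. The map $\tilde F\to R$ is surjective on homotopy groups in degrees at most $n-1$. So the generators of the two factors of $R$ lift to pointed maps $\alpha:S^j\to\tilde F$ and $\beta:S^m\to\tilde F$. The class of $\alpha$ vanishes in $\pi_j\tilde E\cong\pi_jE$. By exactness there is a pointed map $\lambda:S^j\to\Omega\tilde B$ such that $\alpha(u)$ is the transport of the base point of $\tilde F$ along $\lambda(u)$. The map
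\[
  S^j\times S^m\to\tilde F,\qquad(u,v)\mapsto\lambda(u)_*(\beta(v)),
\]
then restricts to $\alpha$ and $\beta$ on the two axes.

Its composite to $R$ gives integral cohomology classes $\xi$ and $\zeta$ on $S^j\times S^m$, of degrees $j$ and $m$. We have $\xi\smile\zeta=0$, since the composite factors through $F$. In degrees below $n$, a class on $S^j\times S^m$ is determined by its restrictions to the axes. So $\xi$ and $\zeta$ are the pullbacks of the generators along the two projections. Their product generates $H^n(S^j\times S^m;\ZZ)\cong\ZZ$ \citep[Ch.~5]{Brunerie}, a contradiction.
\end{proof}

For $n\ge3$, the gap map of this counterexample is classified by a section of a constant, hence fiberwise generated, coefficient system. Only transgressivity fails. Thus Theorem~\ref{maintheorem} says strictly more than Corollary~\ref{pullbacks} does about fiber sequences.

We finish by translating to groups. A $k$-symmetric $n$-group $G$ is given by a pointed $(k-1)$-connected $(n+k-1)$-type $B^kG$, and $B^k\pin_k(X)\defeq\trunc{n+k-1}{X\langle k-1\rangle}$, where $X\langle k-1\rangle$ is the $(k-1)$-connected cover. A complex $N\to G\xrightarrow{\varphi}H$ is a short sequence of classifying types. It is $n$-exact if $B^kN\to\fib(B^k\varphi)\langle k-1\rangle$ is $(n+k-2)$-connected \citep[Sec.~4]{BR}.

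\begin{corollary}\label{groups}
Let $n,k\ge1$, and consider $n$-exact complexes $N\to G\xrightarrow{\varphi}H$ of $k$-symmetric $n$-groups with $\varphi$ surjective on components. Such a complex is of the form
\[
  \pin_k(F)\to\pin_k(E)\to\pin_k(B)
\]
for a fiber sequence $F\to E\to B$ if and only if its sequence of classifying types is transgressively $(n+k)$-exact. All such complexes are of this form if and only if $k\ge n+1$.
\end{corollary}

\begin{proof}
Surjectivity of $\varphi$ means that $\fib(B^k\varphi)$ is $(k-1)$-connected. So the complexes in question are exactly the $(n+k)$-exact sequences of $(k-1)$-connected $(n+k-1)$-types.

A realization of such a sequence consists of $(k-1)$-connected types, so applying $\pin_k$ to it returns the complex. Conversely, let the complex come from $F\to E\to B$. Then $\pi_kE\to\pi_kB$ is surjective, so the fiber $F'$ of $E\langle k-1\rangle\to B\langle k-1\rangle$ is $(k-1)$-connected. Commuting fibers shows that $F'$ is also the fiber of a map from $F$ to the $(k-1)$-type $\fib(\trunc{k-1}E\to\trunc{k-1}B)$. Hence $F'\simeq F\langle k-1\rangle$, and the connected covers form a realization.

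Now apply Theorems~\ref{maintheorem} and~\ref{range}, with $n+k$ in place of $n$ and $c=k-1$.
\end{proof}

\section{Discussion and related work}\label{sec:related}

The closest results in type theory concern the connectivity of the gap map. Besides \citet{BR}, these are the near left exactness of $L'$ in \citet{CORS}, and the theorem of \citet{CR} that $L'$ preserves $L$-cartesian squares exactly when it is a modality. \citet{Myers} characterizes the maps whose fibers are preserved by a modality. For $(n-1)$-truncation his condition is surjectivity on $\pi_n$, which corresponds to the vanishing of our coefficients.

For spaces, \citet{Bousfield} and \citet{DS} showed that nullification at a suspension preserves fibrations up to a product of Eilenberg--Mac Lane spaces. Corollary~\ref{pullbacks} is an internal counterpart, and needs no accessibility hypothesis. Its conclusion is centrality. In spaces, central types are such products, by an argument of Bousfield discussed in \citet[Sec.~1]{BCFR}. We do not claim this splitting in general. It is also known that suitable localizations preserve the property of being a fiber inclusion of connected objects, by \citet{DF} and \citet{Prezma} in spaces, and by \citet{BF} in $(\infty,1)$-toposes. Corollary~\ref{rectify} is a type-theoretic relative of those results. The link between Postnikov invariants and transgression is of course classical. We know of no earlier characterization of the reflections of fiber sequences as in Theorem~\ref{maintheorem}.

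Several techniques are borrowed. Lemma~\ref{sections} adapts the counting of truncation levels of pointed sections in \citet{BDR} and \citet{Warn}, and the auxiliary family in its second part is modeled on W\"arn's delooping of maps. The type $\coker(f)$ is the classifying type of the deck transformations of $D$. For truncations, Proposition~\ref{mainproposition} amounts to the normality of highly connected higher coverings, proved in $(\infty,1)$-toposes by \citet{Constantin}, who builds on \citet{BDR} and uses the same classifying object. The first half of Theorem~\ref{range} is essentially a consequence of stabilization.

Assumption (b) of Convention~\ref{conv} excludes $n=1$. Proposition~\ref{mainproposition} is false there, as the map $BH\to BG$ for a non-normal subgroup shows. Under excluded middle, however, there is nothing to improve for $n=1$, because every exact sequence of pointed sets has a realization. Indeed, Lemma~\ref{normalform} does not use (b). Let $G$ be the group of permutations of $F$ over $P$. Take $X_{b_0}\defeq BG$, let $Y(b_0,-,z)$ be the transitive $G$-set $\fib_\gamma(z)$, and take $X_b$ and $Y$ contractible for $b\ne b_0$.

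\end{document}
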